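# A Short Completeness Proof for Branching Bisimilarity with Probabilistic Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof that the equational theory of Van Glabbeek, Groote and De Vink is sound and complete for rooted branching probabilistic bisimilarity on recursion-free processes. Processes are rewritten, from the leaves up, into distributions over a basis of stable states, on which branching bisimilarity is equality. The proof uses no compactness argument, no stuttering property and no completeness result for strong bisimilarity. The cancellation law for probabilistic choice, on which the earlier proof depends, becomes a corollary.

## 1 Introduction

In [5], Van Glabbeek, Groote and De Vink extend branching bisimilarity [7] to distributions over processes with non-deterministic and probabilistic choice. For a recursion-free language in the style of [1], they prove an equational theory sound and complete for the rooted equivalence [5, Theorem 6.10]. Their proof reduces the problem to completeness for strong probabilistic bisimilarity [1, 8] by removing all inert and partially inert $\tau$-transitions.

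That reduction rests on a stuttering property and a cancellation law. The latter is derived from the fact that every distribution can reach an equivalent stable one. This fact is sketched in [5] and proved by metric topology in [6], where a short combinatorial proof of cancellation is posed as an open question. The recent paper [9] concerns a different, finer equivalence. (Its bibliography lists a work entitled *A complete axiomatisation of distribution-based branching bisimilarity for non-deterministic and probabilistic choice*, which we could not consult. Our comparisons are with [5, 6].)

Here we prove the same theorem, for the same language, equivalence and axioms, without assuming any result of [5, 6]. An example of a kind discussed in [5] shows where work can be saved:
$$F=b.\partial(\mathbf 0)+\tau.\partial(\mathbf 0),\qquad E=F+\tau.\bigl(\partial(F)\oplus_{1/2}\partial(\mathbf 0)\bigr).$$
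The last summand of $E$ is partially inert, and removing such summands is the longest step in [5]. However, both states are already *stable*: neither can move silently within its equivalence class. Any two bisimilar stable states can be equated under a prefix by using axiom G twice, passing through $E+F$. So partial inertness need not be analysed at all.

We therefore collect stable, pairwise inequivalent states in a *basis*. Consider a state whose transitions lead into the basis. If it is stable, it is either equated with a member or added as a new one. If it is unstable, we show that its *lexicographically greatest* $\tau$-successor can perform all its transitions, so that axiom BP eliminates it. This is the main new step. The general idea of replacing a state by an equivalent distribution is known from work on weak distribution bisimilarity [4, 12].

Section 2 fixes notation, and Section 3 illustrates the method without probabilities. Sections 4 and 5 recall the equivalence and prove the routine facts needed for soundness. Section 6 contains the completeness proof, and Section 7 concludes.

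## 2 Preliminaries

We write $\mathit{Distr}(X)\subseteq\mathbb R^X$ for the finitely supported probability distributions on $X$, $\mathit{spt}(\mu)$ for the support of $\mu$, and $\delta(x)$ for a Dirac distribution. Finite convex combinations are written $\bigoplus_i p_i\mu_i$, where components of weight zero are dropped. We put $\mu\oplus_r\nu=r\mu+(1-r)\nu$, and $\mathrm{conv}$ denotes the convex hull.

A relation $\mathcal R$ on distributions is

- *convex* if $\mu_i\,\mathcal R\,\nu_i$ for all $i$ implies $(\bigoplus_i p_i\mu_i)\,\mathcal R\,(\bigoplus_i p_i\nu_i)$;
- *decomposable* if $(\bigoplus_i p_i\mu_i)\,\mathcal R\,\nu$ implies $\nu=\bigoplus_i p_i\nu_i$ for some $\nu_i$ with $\mu_i\,\mathcal R\,\nu_i$.

The *convex closure* of a relation consists of all convex combinations of its pairs. The first lemma below is standard, cf. [3]. The second is a finite variant of Rådström's cancellation lemma for convex sets [11].

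**Lemma 2.1.** The convex closure $\mathcal R$ of a set of pairs of the form $(\delta(x),\nu)$ is decomposable.

**Proof.** Let $\mu\,\mathcal R\,\nu$ and $\mu=\bigoplus_i p_i\mu_i$. Grouping the generating pairs by their first components gives $\nu=\bigoplus_x\mu(x)\nu_x$ with $\delta(x)\,\mathcal R\,\nu_x$. Take $\nu_i=\bigoplus_x\mu_i(x)\nu_x$. ∎

**Lemma 2.2.** Let $U$ be a finite set and $V$ a convex set of distributions. Suppose each $\mu\in U$ can be written as $\mu_1\oplus_t\mu_2$ with $\mu_1\in\mathrm{conv}(U)$, $\mu_2\in V$ and $0\le t<1$. Then $U\subseteq V$.

**Proof.** Choose a minimal $M\subseteq U$ with $U\subseteq\mathrm{conv}(M\cup V)$. Suppose $\mu\in M$. Write $\mu=\mu_1\oplus_t\mu_2$ as above and put $K=\mathrm{conv}((M\setminus\{\mu\})\cup V)$. Then $\mu_1=\mu\oplus_u\kappa$ for some $\kappa\in K$ and $u\in[0,1]$, so
$$(1-tu)\,\mu=t(1-u)\,\kappa+(1-t)\,\mu_2 .$$
As $tu<1$, this gives $\mu\in K$, contradicting minimality. Hence $M=\emptyset$. ∎

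## 3 Normal forms: the non-deterministic case

This section is an illustration and is not used later. Consider terms built from $\mathbf 0$, prefixing and $+$, modulo ordinary branching bisimilarity. The axioms are A1–A4 of Table 1 below and the law $\alpha.(H+\tau.(F+H))=\alpha.(F+H)$ of [7].

Let $\mathcal B$ be a set of pairwise inequivalent terms that is closed under transitions, and let all transitions of $E$ lead into $\mathcal B$. If $E$ is equivalent to no member of $\mathcal B$, it can be added to $\mathcal B$.

If $E$ is equivalent to $F\in\mathcal B$, then each transition of $E$ is either a transition of $F$ or the transition $E\xrightarrow{\tau}F$. When the latter is present, the law above gives $\alpha.E=\alpha.F$. When it is absent, every proper derivative of $E$ lies in $\mathcal B\setminus\{F\}$. Then $E$ must answer each transition of $F$ immediately, and $E=F$ follows from A1–A4.

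Working upwards from the leaves, any two terms are thus rewritten, under a prefix, to members of a single set $\mathcal B$. Equivalent terms reach the same member. With probabilistic choice, the normal forms will be distributions over $\mathcal B$.

## 4 Branching bisimilarity for probabilistic processes

The notions in this section are those of [5]. Let $\alpha$ range over a set $\mathcal A$ of actions containing $\tau$.

**Definition 4.1 (Syntax).** Non-deterministic processes $E\in\mathcal E$, also called *states*, and probabilistic processes $P\in\mathcal P$ are generated by
$$E::=\mathbf 0\mid\alpha.P\mid E+E,\qquad P::=\partial(E)\mid P\oplus_rP\qquad(0<r<1).$$

**Definition 4.2 (Operational semantics).**

(a) Put $[\![\partial(E)]\!]=\delta(E)$ and $[\![P\oplus_rQ]\!]=[\![P]\!]\oplus_r[\![Q]\!]$. We have $E\xrightarrow{\alpha}\mu$ iff $E$ has a summand $\alpha.P$ with $[\![P]\!]=\mu$.

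(b) On $\mathit{Distr}(\mathcal E)$, the relation $\xrightarrow{\alpha}$ is the convex closure of the pairs $(\delta(E),\mu)$ with $E\xrightarrow{\alpha}\mu$.

(c) The relation $\xrightarrow{(\alpha)}$ is defined in the same way, except that for $\alpha=\tau$ all pairs $(\delta(E),\delta(E))$ are added to the generators. The reflexive transitive closure of $\xrightarrow{(\tau)}$ is written $\Rightarrow$.

Thus a step $\xrightarrow{(\tau)}$ is idle, or is a $\tau$-transition, or leads from $\mu_1\oplus_r\mu_2$ to $\mu_1'\oplus_r\mu_2$ where $\mu_1\xrightarrow{\tau}\mu_1'$ and $0<r<1$.

The relations $\xrightarrow{\alpha}$ and $\xrightarrow{(\alpha)}$ are convex and, by Lemma 2.1, decomposable. The relation $\Rightarrow$ is convex too, since sequences of steps can be padded with idle steps to equal length.

**Definition 4.3 (Branching probabilistic bisimilarity).** A symmetric relation $\mathcal R$ on $\mathit{Distr}(\mathcal E)$ is a *branching bisimulation* if $\mu\,\mathcal R\,\nu$ implies weak decomposability (D) and the transfer condition (T):

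- **(D)** if $\mu=\bigoplus_i p_i\mu_i$, then $\nu\Rightarrow\bar\nu=\bigoplus_i p_i\nu_i$ for some $\bar\nu,\nu_i$ with $\mu\,\mathcal R\,\bar\nu$ and $\mu_i\,\mathcal R\,\nu_i$ for all $i$;
- **(T)** if $\mu\xrightarrow{\alpha}\mu'$, then $\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\nu'$ for some $\bar\nu,\nu'$ with $\mu\,\mathcal R\,\bar\nu$ and $\mu'\,\mathcal R\,\nu'$.

The union of all branching bisimulations is the largest one. We denote it by $\approx$ and call related distributions *bisimilar*.

**Definition 4.4 (Rooted branching probabilistic bisimilarity).** A symmetric, decomposable relation $\mathcal R$ is a *rooted branching bisimulation* if $\mu\,\mathcal R\,\nu$ and $\mu\xrightarrow{\alpha}\mu'$ imply $\nu\xrightarrow{\alpha}\nu'$ for some $\nu'\approx\mu'$. The largest one is denoted by $\approx_{rb}$.

Both relations apply to states via $\delta$ and to probabilistic processes via $[\![\cdot]\!]$. Allowing components of weight zero, as [5] does, yields the same relations: the identity can be added to any bisimulation, and such a component is then matched by itself.

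## 5 Basic properties of branching bisimilarity

The facts in this section are known in substance from [5]. In the next proof, the common refinement is the one used there, and transitivity is obtained by composing bisimulations, as in [2].

**Lemma 5.1.** The relation $\approx$ is a convex equivalence.

**Proof.** For convexity, we show that the convex closure of $\approx$ is a branching bisimulation. Let $\mu=\bigoplus_jq_j\mu^j$ and $\nu=\bigoplus_jq_j\nu^j$ with $\mu^j\approx\nu^j$. For (T), decompose the transition of $\mu$ into transitions of the $\mu^j$, and combine the answers of the $\nu^j$.

For (D), let $\mu=\bigoplus_ip_i\mu_i$. Define weights $r_{ij}$ and, when $r_{ij}>0$, distributions $\rho_{ij}$ on $\mathit{spt}(\mu)$ by
$$r_{ij}\,\rho_{ij}(E)=p_i\mu_i(E)\,q_j\mu^j(E)/\mu(E).$$
Then $\mu^j=\bigoplus_i(r_{ij}/q_j)\rho_{ij}$ and $\mu_i=\bigoplus_j(r_{ij}/p_i)\rho_{ij}$. By (D), $\nu^j\Rightarrow\bar\nu^j=\bigoplus_i(r_{ij}/q_j)\nu_{ij}$ with $\mu^j\approx\bar\nu^j$ and $\rho_{ij}\approx\nu_{ij}$. Take $\bar\nu=\bigoplus_jq_j\bar\nu^j$ and $\nu_i=\bigoplus_j(r_{ij}/p_i)\nu_{ij}$.

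Reflexivity and symmetry are clear. For transitivity, we first extend (T) to steps $\mu\xrightarrow{(\alpha)}\mu'$, where $\mu\approx\nu$. The only non-trivial new case is $\mu=\mu_1\oplus_r\mu_2$ and $\mu'=\mu_1'\oplus_r\mu_2$ with $\mu_1\xrightarrow{\tau}\mu_1'$. Here (D) gives $\nu\Rightarrow\nu_1\oplus_r\nu_2$ with $\mu_i\approx\nu_i$, and (T) gives an answer $\nu_1\Rightarrow\bar\nu_1\xrightarrow{(\tau)}\nu_1'$. By convexity, $\bar\nu=\bar\nu_1\oplus_r\nu_2$ and $\nu'=\nu_1'\oplus_r\nu_2$ are as required. By iteration, $\mu\Rightarrow\mu'$ implies $\nu\Rightarrow\nu'$ for some $\nu'\approx\mu'$.

Now let $\mu\approx\eta\approx\nu$. A decomposition or transition of $\mu$ is answered by some $\eta\Rightarrow\bar\eta\approx\mu$, followed by a decomposition or $(\alpha)$-step of $\bar\eta$. We have $\nu\Rightarrow\nu_0\approx\bar\eta$ for some $\nu_0$, and $\nu_0$ answers that decomposition or step by (D) or the extended (T). So ${\approx}\circ{\approx}$ is a branching bisimulation. ∎

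Write $E\sqsubseteq\xi$ if for every transition $E\xrightarrow{\alpha}\mu$ there is a $\nu\approx\mu$ with $\xi\xrightarrow{(\alpha)}\nu$.

**Lemma 5.2.** Let $E\sqsubseteq\xi$, and suppose that

(i) $E\xrightarrow{\tau}\xi$, or

(ii) $\xi=\delta(F)$ for some $F$ with $F\sqsubseteq\delta(E)$.

Then $\delta(E)\approx\xi$.

**Proof.** Add $(\delta(E),\xi)$ and its converse to $\approx$. The first pair satisfies (D), because all components of a decomposition of $\delta(E)$ equal $\delta(E)$. It satisfies (T) by $E\sqsubseteq\xi$ and convexity. In case (i), the converse pair satisfies both conditions because $\delta(E)\Rightarrow\xi$. In case (ii), it does so by symmetry. ∎

Write $E\sim F$ if for every $E\xrightarrow{\alpha}\mu$ there is a $\nu\approx\mu$ with $\delta(F)\xrightarrow{\alpha}\nu$, and likewise with $E$ and $F$ exchanged.

**Lemma 5.3.** The relation $\approx_{rb}$ is the convex closure of the pairs $(\delta(E),\delta(F))$ with $E\sim F$. In particular, $E\approx_{rb}F$ iff $E\sim F$.

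**Proof.** This closure is symmetric, and decomposable by Lemma 2.1. To answer a transition, decompose it into transitions of states and combine their answers, using Lemma 5.1. So the closure is a rooted branching bisimulation.

Conversely, let $\mu\approx_{rb}\nu$. Decomposability gives $\nu=\bigoplus_E\mu(E)\nu_E$ with $\delta(E)\approx_{rb}\nu_E$. Decomposing $\nu_E$ in turn gives $\delta(E)\approx_{rb}\delta(F)$, hence $E\sim F$, for all $F\in\mathit{spt}(\nu_E)$. The pair $(\mu,\nu)$ is the combination of these pairs with weights $\mu(E)\nu_E(F)$. ∎

## 6 Completeness: the probabilistic case

**Definition 6.1 (Axiomatization [5]).** The theory $AX^b_p$ consists of the axioms in Table 1. We write $\vdash$ for derivability from $AX^b_p$ in equational logic.

| | Axiom | Condition |
|---|---|---|
| A1 | $E+F=F+E$ | |
| A2 | $(E+F)+H=E+(F+H)$ | |
| A3 | $E+E=E$ | |
| A4 | $E+\mathbf 0=E$ | |
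| P1 | $P\oplus_rQ=Q\oplus_{1-r}P$ | |
| P2 | $P\oplus_r(Q\oplus_sR)=(P\oplus_{\bar r}Q)\oplus_{\bar s}R$ | $r=\bar r\bar s$ and $(1-r)(1-s)=1-\bar s$ |
| P3 | $P\oplus_rP=P$ | |
| C | $\alpha.P+\alpha.Q=\alpha.P+\alpha.(P\oplus_rQ)+\alpha.Q$ | |
| BP | $\alpha.(\partial(E+\tau.P)\oplus_rQ)=\alpha.(P\oplus_rQ)$ | $E\sqsubseteq[\![P]\!]$ |
| G | $\alpha.(\partial(E+F)\oplus_rQ)=\alpha.(\partial(F)\oplus_rQ)$ | $E\sqsubseteq\delta(F)$ |

*Table 1. The theory $AX^b_p$.*

**Lemma 6.2 (Soundness).** Provably equal processes are related by $\approx_{rb}$.

**Proof.** By Lemma 5.1, the identity and ${\approx_{rb}}\circ{\approx_{rb}}$ are rooted branching bisimulations, so $\approx_{rb}$ is an equivalence. By Lemma 5.3 it is preserved by $\partial$, $\oplus_r$ and $+$, and
$$\alpha.P\approx_{rb}\alpha.Q\quad\text{iff}\quad P\approx Q.\tag{1}$$
Lemma 5.2(ii) shows that $E\sim F$ implies $E\approx F$. By convexity ${\approx_{rb}}\subseteq{\approx}$, so prefixing preserves $\approx_{rb}$ as well.

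In A1–A4 and C, the Dirac distributions of the two sides have the same transitions. In P1–P3, the two sides denote the same distribution. Under the conditions of BP and G, Lemma 5.2 gives $\delta(E+\tau.P)\approx[\![P]\!]$ and $\delta(E+F)\approx\delta(F)$, respectively. These axioms are therefore sound by convexity and (1). ∎

If $[\![P]\!]=[\![Q]\!]$, then $\vdash P=Q$ (cf. [13]). Indeed, P1 and P2 reorder and rebracket the components $\partial(E)$, and P3 merges repeated ones. This yields a right-nested term that lists the support in a prescribed order, with weights determined by the distribution. Every distribution is denoted by a term, so we may write distributions in place of probabilistic terms in derivations.

Following [5], we use provable equality in the contexts that occur in BP and G:
$$\mu\doteq\nu\quad\text{iff}\quad\vdash\alpha.(\mu\oplus_r\rho)=\alpha.(\nu\oplus_r\rho)\ \text{ for all }\alpha,\ \rho\text{ and }0<r<1.$$
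This is an equivalence, and $\vdash E=F$ implies $\delta(E)\doteq\delta(F)$. It is convex, since the components of a convex combination can be replaced one at a time, with the others absorbed into $\rho$.

**Lemma 6.3.**

(a) If $\mu\doteq\nu$, then $\vdash\alpha.\mu=\alpha.\nu$ for all $\alpha$, and $\mu\approx\nu$.

(b) If $\delta(E)\xrightarrow{\alpha}\mu$, then $\vdash E=E+\alpha.\mu$.

(c) Under the hypotheses of Lemma 5.2, $\delta(E)\doteq\xi$.

**Proof.** (a) We have $\vdash\alpha.\mu=\alpha.(\mu\oplus_{1/2}\mu)=\alpha.(\nu\oplus_{1/2}\mu)=\alpha.(\nu\oplus_{1/2}\nu)=\alpha.\nu$. Soundness and (1) give $\mu\approx\nu$.

(b) The set of all $\mu$ with $\vdash E=E+\alpha.\mu$ contains the targets of the $\alpha$-transitions of $E$ by A1–A3, and it is convex by C.

(c) In case (i), part (b) and BP give $\delta(E)\doteq\delta(E+\tau.\xi)\doteq\xi$. In case (ii), G, A1 and G give $\delta(E)\doteq\delta(F+E)\doteq\delta(E+F)\doteq\delta(F)$. ∎

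We turn to normal forms. Fix a linear order on $\mathcal E$ in which shorter terms precede longer ones. Order distributions lexicographically: $\mu<\nu$ iff $\mu\ne\nu$ and $\mu(F)<\nu(F)$ for the greatest state $F$ at which they differ.

This order is linear. Since it depends only on the sign of the leading coefficient of $\nu-\mu$, the relation $\le$ is convex. If $F\xrightarrow{\alpha}\mu$, then $\mu$ is supported on proper subterms of $F$, so $\mu<\delta(F)$. Consequently,
$$\mu\Rightarrow\mu'\quad\text{implies}\quad\mu'\le\mu.\tag{2}$$

**Definition 6.4 (Basis).** As in [5], a state $E$ is *stable* if $\delta(E)\Rightarrow\nu\approx\delta(E)$ implies $\nu=\delta(E)$. A state is *over* $\mathcal B\subseteq\mathcal E$ if all its transitions lead into $\mathit{Distr}(\mathcal B)$. A *basis* is a finite set $\mathcal B$ of stable, pairwise non-bisimilar states, each of which is over $\mathcal B$.

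The empty set is a basis. For any basis $\mathcal B$, the set $\mathit{Distr}(\mathcal B)$ is closed under $\xrightarrow{(\alpha)}$, under $\Rightarrow$, and under taking components of a convex combination.

**Lemma 6.5.** If $F$ is stable, $\delta(F)\approx\nu$ and $E\in\mathit{spt}(\nu)$, then $E\approx F$ and $E\sqsubseteq\delta(F)$.

**Proof.** By stability, whenever $\delta(F)$ supplies an answer in (D) or (T), the initial move $\Rightarrow$ ends in $\delta(F)$ itself. Hence (D), applied to the decomposition of $\nu$ into Dirac distributions, gives $E\approx F$. Then (T) gives $E\sqsubseteq\delta(F)$. ∎

**Lemma 6.6 (Uniqueness).** If $\mathcal B$ is a basis and $\mu,\nu\in\mathit{Distr}(\mathcal B)$ are bisimilar, then $\mu=\nu$.

**Proof.** By (D), $\nu\Rightarrow\bigoplus_F\mu(F)\nu_F$ with $\delta(F)\approx\nu_F\in\mathit{Distr}(\mathcal B)$. By Lemma 6.5, every state in $\mathit{spt}(\nu_F)$ is bisimilar to $F$, and therefore equal to $F$. So $\nu\Rightarrow\mu$, and $\mu\le\nu$ by (2). By symmetry, $\nu\le\mu$. ∎

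The next lemma is the core of the proof.

**Lemma 6.7 (Greatest successor).** Let $E$ be an unstable state over a basis $\mathcal B$, and let $\xi$ be the greatest distribution with $E\xrightarrow{\tau}\xi$. Then $E\xrightarrow{\alpha}\mu$ implies $\xi\xrightarrow{(\alpha)}\mu$. In particular, $E\sqsubseteq\xi$.

**Proof.** An unstable state has at least one $\tau$-transition, and only finitely many, so $\xi$ exists. Note that $E\notin\mathcal B$. All distributions below lie in $\mathit{Distr}(\mathcal B\cup\{E\})$. This set is closed under steps, and no step increases the probability of $E$. By instability, there is a $\nu$ with
$$\delta(E)\Rightarrow\nu\approx\delta(E),\qquad\nu=\delta(E)\oplus_s\eta,\qquad 0\le s<1,\qquad\eta\in\mathit{Distr}(\mathcal B).$$

Let $\rho^\circ=\rho+\rho(E)\,(\xi-\delta(E))$ be the result of substituting $\xi$ for $E$ in $\rho$. If $F\xrightarrow{\tau}\mu$, then $\mu^\circ=\mu\le\delta(F)^\circ$. This holds by (2) for $F\in\mathcal B$, and by the choice of $\xi$ for $F=E$. Since substitution preserves convex combinations and $\le$ is convex,
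$$\rho\Rightarrow\sigma\quad\text{implies}\quad\sigma^\circ\le\rho^\circ.\tag{3}$$

*Case 1: $\delta(E)\approx\zeta$ for some $\zeta\in\mathit{Distr}(\mathcal B)$.* If $E\xrightarrow{\alpha}\mu$, then (T) gives $\zeta\Rightarrow\bar\zeta\xrightarrow{(\alpha)}\mu'$ with $\bar\zeta\approx\zeta$ and $\mu'\approx\mu$. By Lemma 6.6 this says $\zeta\xrightarrow{(\alpha)}\mu$. So it suffices to show $\zeta=\xi$.

Taking the transition $E\xrightarrow{\tau}\xi$ gives $\zeta\xrightarrow{(\tau)}\xi$, so $\xi\le\zeta$ by (2). On the other hand, $\zeta\approx\nu\approx\zeta\oplus_s\eta$ by convexity, so $\eta=\zeta$ by Lemma 6.6 and $s<1$. Now (3) gives $\xi\oplus_s\zeta=\nu^\circ\le\delta(E)^\circ=\xi$, and hence $\zeta\le\xi$.

*Case 2: there is no such $\zeta$.* Then $\rho\approx\mu\in\mathit{Distr}(\mathcal B)$ implies $\rho=\mu$. Indeed, if $\rho(E)>0$, then (D) would match the component $\delta(E)$ of $\rho$ with a distribution over $\mathcal B$. So $\rho(E)=0$, and Lemma 6.6 applies. It follows that in (T), a transition of $E$ is always answered with exactly the same target.

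Let $E\xrightarrow{\alpha}\mu$. The answer of $\nu$ has the form
$$\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\mu\qquad\text{with}\qquad\bar\nu\approx\delta(E).$$
In turn, $\bar\nu$ must answer $E\xrightarrow{\tau}\xi$. Thus $\delta(E)\Rightarrow\bar\nu\Rightarrow\xi$, and (3) yields $\xi\le\bar\nu^\circ\le\xi$. So $\bar\nu^\circ=\xi$, that is,
$$\bar\nu=\delta(E)\oplus_t\xi\qquad\text{where }t=\bar\nu(E)\le s<1.$$

Put $U=\{\mu'\mid E\xrightarrow{\alpha}\mu'\}$, which is finite, and $V=\{\mu'\mid\xi\xrightarrow{(\alpha)}\mu'\}$, which is convex. If $t>0$, decomposing the step $\bar\nu\xrightarrow{(\alpha)}\mu$ gives $\mu=\mu_1\oplus_t\mu_2$ with $\delta(E)\xrightarrow{(\alpha)}\mu_1$ and $\mu_2\in V$. As $\mu(E)=0$, the step to $\mu_1$ has no idle part, so $\mu_1\in\mathrm{conv}(U)$. If $t=0$, then $\mu\in V$ and we take $\mu_1=\mu_2=\mu$. Since $\mu\in U$ was arbitrary, Lemma 2.2 gives $U\subseteq V$. ∎

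**Lemma 6.8 (Normal forms).** For every basis $\mathcal B$ and every $P\in\mathcal P$, there are a basis $\mathcal B'\supseteq\mathcal B$ and a $\xi\in\mathit{Distr}(\mathcal B')$ with $[\![P]\!]\doteq\xi$.

**Proof.** We use induction on the size of $P$, for all $\mathcal B$. For $P=P_1\oplus_rP_2$, extend the basis for $P_1$, then for $P_2$, and use the convexity of $\doteq$.

For $P=\partial(E_0)$, apply the induction hypothesis successively to the $P_i$ in the summands $\alpha_i.P_i$ of $E_0$. By Lemma 6.3(a), we obtain a basis $\mathcal B_1\supseteq\mathcal B$ and a state $E$ over $\mathcal B_1$ with $\vdash E_0=E$. Thus $[\![P]\!]\doteq\delta(E)$. There are three possibilities.

- $E$ is unstable. Lemmas 6.7 and 6.3(c) give $\delta(E)\doteq\xi$ for its greatest $\tau$-successor $\xi\in\mathit{Distr}(\mathcal B_1)$.
- $E$ is stable and $E\approx F$ for some $F\in\mathcal B_1$. Lemma 6.5 gives $E\sqsubseteq\delta(F)$ and $F\sqsubseteq\delta(E)$. So $\delta(E)\doteq\delta(F)$ by Lemma 6.3(c).
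- $E$ is stable and bisimilar to no member of $\mathcal B_1$. Then $\mathcal B_1\cup\{E\}$ is a basis, and we take $\xi=\delta(E)$. ∎

Starting from the empty basis, any finite number of distributions can therefore be given normal forms over one common basis.

**Theorem 6.9 ($AX^b_p$ is sound and complete).** Let $E,F\in\mathcal E$ and $P,Q\in\mathcal P$. Then
$$E\approx_{rb}F\ \text{ iff }\ AX^b_p\vdash E=F,\qquad P\approx_{rb}Q\ \text{ iff }\ AX^b_p\vdash P=Q.$$

**Proof.** Soundness is Lemma 6.2. For completeness, first suppose $\mu\approx\nu$. Take normal forms $\xi\doteq\mu$ and $\xi'\doteq\nu$ over a common basis. By Lemma 6.3(a), $\xi\approx\xi'$, so $\xi=\xi'$ by Lemma 6.6. Hence $\mu\doteq\nu$, and we conclude that
$$\mu\approx\nu\quad\text{implies}\quad\vdash\alpha.\mu=\alpha.\nu.\tag{4}$$

We finish with the usual absorption of summands [7, 10]. Let $E\approx_{rb}F$. For each summand $\alpha.R$ of $E$ there is a transition $\delta(F)\xrightarrow{\alpha}\nu$ with $\nu\approx[\![R]\!]$. Lemma 6.3(b) and (4) give $\vdash F=F+\alpha.\nu=F+\alpha.R$. Using A1–A4, we obtain $\vdash F=F+E$. Symmetrically $\vdash E=E+F$, and so $\vdash E=F$.

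Finally, let $P\approx_{rb}Q$. By Lemma 5.3, $[\![P]\!]=\bigoplus_ip_i\delta(E_i)$ and $[\![Q]\!]=\bigoplus_ip_i\delta(F_i)$ with $E_i\approx_{rb}F_i$. Then $\vdash E_i=F_i$ for all $i$, and therefore $\vdash P=Q$. ∎

The normal forms also provide the combinatorial proof asked for in [6].

**Corollary 6.10 (Cancellation).** If $\mu\oplus_r\nu\approx\mu'\oplus_r\nu'$ with $0<r\le1$ and $\nu\approx\nu'$, then $\mu\approx\mu'$.

**Proof.** By Lemmas 6.8, 6.3(a) and 5.1, we may replace the four distributions by normal forms over a common basis. By Lemma 6.6, both hypotheses become equalities of real vectors, and these give $\mu=\mu'$. ∎

## 7 Concluding remarks

Beyond the routine facts needed for soundness, completeness rests on two observations. Bisimilarity is equality on distributions over a basis (Lemma 6.6), and an unstable state over a basis can be replaced by its greatest $\tau$-successor (Lemma 6.7).

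The conditions of BP and G refer to bisimilarity, and syntactic alternatives are discussed in [5]. Our proof shows that Theorem 6.9 remains true if "$\nu\approx\mu$" in these conditions is replaced by "$\nu=\mu$".

- For BP, this is the statement of Lemma 6.7.
- Axiom G is used only with $E$ over a basis $\mathcal B$ and $E\approx F\in\mathcal B$. The answers of $\delta(F)$ to transitions of $E$ are exact by Lemma 6.6. An answer of $\delta(E)$ to $F\xrightarrow{\alpha}\mu$ has the form $\delta(E)\oplus_s\eta$ with $\eta\in\mathit{Distr}(\mathcal B)$. Lemma 6.6 gives $\mu=\delta(F)\oplus_s\eta$, and $\mu(F)=0$ forces $s=0$. So this answer is exact too.

The absence of recursion is used in the order (2) and in the bottom-up construction of a basis. Like [5], this paper does not treat recursion or parallel composition.
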